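\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Part}{\mathcal Q}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}

\title[Crescent configurations of bounded height]{The nonexistence of large crescent configurations of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
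\begin{abstract}
Erd\H{o}s conjectured that, for large $n$, no $n$ points in general position
in the plane have distance multiplicities $1,2,\ldots,n-1$.  We prove this
for configurations of bounded Weil height, in number fields of arbitrary
degree.  In fact, $n$ points of bounded height in general position in $\R^d$
determine $\Omega(n^{1+c})$ distances.  The proof shows that a typical Galois
conjugate forces a fixed amount of mutual information between a point and its
distance to a second point, and that these amounts add up.  For algebraic
integers in the plane we make the exponent explicit and remove the
general-position hypothesis.  A construction shows that $c$ must tend to zero
as the height grows.  The conjecture remains open for unbounded height.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Lines and circles carry sets of $n$ points with $O(n)$ distinct distances,
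and so do planar lattices.  All of these sets contain three collinear or
four concyclic points.  Two questions of Erd\H{o}s ask whether this is
unavoidable.

\begin{definition}\label{def:crescent}
A finite set $P\subset\R^d$ is in \emph{general position} if no hyperplane
contains $d+1$ of its points and no sphere contains $d+2$ of them.  We write
$D(P)$ for its number of distinct nonzero distances.  A set of $n$ points in
general position is a \emph{crescent configuration} if the multiplicities of
its distances are $1,\ldots,n-1$, in some order.
\end{definition}

The first question is whether planar crescent configurations exist for large
$n$; Erd\H{o}s conjectured that they do not \cite{Erdos1986,Erdos1989}.
Examples are known for $n\le8$, the largest being due to Pal\'asti
\cite{Palasti1989}.  Burt et al.\ \cite{Burt2016} found no nine-point example
in a region of the triangular lattice, and Wang \cite{Wang2026} recently
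excluded $n=9$ altogether by an exact computation in number fields.  That
result gives no information about larger $n$.  For configurations in
three-dimensional space, see Chen \cite{Chen2026}.

The second question is whether $D(P)/|P|\to\infty$ for planar sets in general
position.  A positive answer would settle the first.  Erd\H{o}s, F\"uredi,
Pach, and Ruzsa \cite{EFPR} constructed such sets with
$n\exp(O(\sqrt{\log n}))$ distances.  The known lower bounds are linear and
descend from Szemer\'edi's bound $(n-1)/3$; see \cite{AgostonBhowmick}.
Under the different hypothesis that there is no isosceles triangle, Pham and
Shen \cite{PhamShen} obtained $(1+c)n$ distances.

A new source of possible counterexamples appeared in 2026.  The unit distance
conjecture was disproved with points taken from number fields of growing
degree, all of whose conjugates stay bounded \cite{OpenAIUnit,Remarks}.  Lee,
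Pohoata, and Zhu \cite{LPZ} showed that such grids have robustly many repeated
distances.  These sets have bounded height in the following sense, where $h$
denotes the absolute logarithmic Weil height.

\begin{definition}\label{def:height}
A finite set $P\subset\R^d$ has \emph{height at most $H$} if, after a
dilation, every squared distance $\delta$ of $P$ is algebraic with
$h(\delta)\le H$.  No condition is placed on the degree.
\end{definition}

We answer both questions for all sets of bounded height.

\begin{theorem}\label{thm:main}
For every $H\ge0$ and $\varepsilon>0$ there is an $N$ with the following
property.  In a planar crescent configuration with $n\ge N$ points, fewer than
$\varepsilon n$ of the squared distances are algebraic of height at most $H$.
In particular, crescent configurations of height at most $H$ have bounded
size.
\end{theorem}

The theorem follows from a power gain in the number of distances.  Let $m(P)$
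be the largest number of points of $P$ on a sphere or hyperplane.  Let
$\nu(P)$ be the largest number on a sphere centered at a point of $P$.

\begin{theorem}\label{thm:power}
For every $d\ge2$ and $H\ge0$ there is a $c>0$ such that every set
$P\subset\R^d$ of $n\ge2$ points and height at most $H$ satisfies
\begin{equation}\label{eq:power}
 D(P)\ge c\,\frac{n}{\nu(P)}\Bigl(\frac{n}{m(P)}\Bigr)^{c}.
\end{equation}
In particular, $D(P)=\Omega_{d,H}(n^{1+c})$ if $P$ is in general position.
\end{theorem}

For algebraic integers we can say more.  Call $P\subset\R^2$
\emph{$R$-bounded} if its coordinates are algebraic integers whose complex
conjugates all have modulus at most $R$.

\begin{theorem}\label{thm:integers}
There are absolute constants $c,C>0$ such that the following hold for
$R\ge2$, with $\kappa=c/(R^8\log R)$.
\begin{enumerate}
\item Every $R$-bounded set of $n\ge2$ points in general position has at least
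$c\,n^{1+\kappa}$ distances.
\item For $\varepsilon>0$ and $n\ge n_0(\varepsilon)$, every $R$-bounded set
$P$ of $n$ points satisfies $D(P)\ge n^{1-\varepsilon}(n/m(P))^{\kappa}$.
\item If $R\ge C$, there are arbitrarily large $R$-bounded sets in general
position with $D(P)\le|P|^{1+C/\log R}$.
\end{enumerate}
\end{theorem}

By (i), an $R$-bounded crescent configuration requires
$R\ge(\log n)^{1/8-o(1)}$.  Part (ii) is an inverse theorem for the
unrestricted distinct distances problem.  For fixed $R$, an $R$-bounded set
with $n^{1+o(1)}$ distances has $n^{1-o(1)}$ points on one line or circle.
This applies to every subset of the number-field grids mentioned above.  Part
(iii) shows that for fixed large $R$ the true order in general position is a
power of $n$ slightly above the first.

These results do not prove Erd\H{o}s's conjecture in full.  They leave open
configurations whose height grows with $n$, and configurations with
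transcendental distance ratios.  A fixed number field has only finitely many
elements of bounded height, so large subsets of the triangular lattice are
among the cases not covered.

The proof compares two estimates for one quantity.  Choose $p,q\in P$ at
random and put $\delta=|p-q|^2$.  If $P$ is in general position and has few
distances, then $\delta$ carries little information about $p$: their mutual
information is at most $\log(D(P)/n)+O(1)$.  On the other hand, every embedding
$\sigma$ of the coordinate field into $\C$ gives a complex configuration with
the same equalities between distances.  The distance $\delta$ reveals
something about the approximate position of $\sigma p$, or of $\sigma q$,
unless the conjugate configuration is close to a complex sphere or hyperplane.
The product formula prevents such closeness for most $\sigma$, on every large
subset of $P$.  We can therefore collect information from $\Omega(\log n)$
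embeddings in turn.

Several ingredients have precedents.  Heights and complex conjugates are
central to the weak pinned distance theorem of OpenAI \cite{OpenAIPinned},
whose statement we use only for Theorem~\ref{thm:integers}(ii).  Pham and Shen
\cite{PhamShen} use the fact that a real set whose pinned distance sets nearly
coincide is close to a circle; Section~\ref{sec:local} gives an analogue for
complex measures.  The conditioning in Section~\ref{sec:global} is a form of
the entropy regularity method \cite{Tao2006,RaghavendraTan}.  The construction
in Theorem~\ref{thm:integers}(iii) transfers that of \cite{EFPR} to a class
field tower.

Section~\ref{sec:heights} collects the elementary facts.
Sections~\ref{sec:local} and~\ref{sec:global} treat one conjugate and then
many, proving Theorem~\ref{thm:power}.  Section~\ref{sec:integers} proves
Theorem~\ref{thm:integers}, and Section~\ref{sec:crescent} deduces
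Theorem~\ref{thm:main}.

\section{Heights, determinants, and entropy}\label{sec:heights}

Logarithms are natural, and $\log^+t=\max(0,\log t)$.  For $x,y\in\C^d$ we use
the bilinear product $x\cdot y=\sum x_jy_j$ and put $Q(x)=x\cdot x$.  The
Hermitian norm is written $\|x\|$.

\subsection{Heights and coordinates}

We use the following standard properties \cite[Chapter~1]{BombieriGubler}:
\[
 h(\alpha\beta)\le h(\alpha)+h(\beta),\qquad
 h(\alpha+\beta)\le h(\alpha)+h(\beta)+\log2,\qquad
 h(\alpha^r)=|r|\,h(\alpha),
\]
the last for $\alpha\ne0$ and rational $r$.  Thus a bounded number of field
operations and square roots, applied to numbers of height at most $H$, gives
numbers of height $O(H+1)$.

Let $K$ be a number field, and let $\sigma$ be chosen uniformly among its
embeddings into $\C$.  The definition of $h$ gives
$\E\log^+|\sigma\alpha|\le h(\alpha)$ for $\alpha\in K$.  Since
$h(1/\alpha)=h(\alpha)$, Markov's inequality yields
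\begin{equation}\label{eq:liouville}
 \Pr\bigl(|\sigma\alpha|<e^{-L}\bigr)\le h(\alpha)/L
 \qquad(\alpha\ne0,\ L>0).
\end{equation}
We apply $\sigma$ to points of $K^d$ coordinatewise, so that
$Q(\sigma p-\sigma q)=\sigma\,Q(p-q)$.

\begin{lemma}\label{lem:frame}
Let $q_0,\ldots,q_d\in\R^d$ be affinely independent, with mutual squared
distances of height at most $H$.  There is an orthonormal coordinate system in
which every point whose squared distances to $q_0,\ldots,q_d$ have height at
most $H$ has coordinates of height $O_d(H+1)$.
\end{lemma}

\begin{proof}
Take $q_0$ as origin.  By polarization, the numbers $q_i\cdot q_j$ and
$p\cdot q_i$ have height $O(H+1)$ for every such point $p$.  Apply the
Gram--Schmidt process to $q_1,\ldots,q_d$.  The coordinates of $p$ in the
resulting basis are obtained from these inner products by $O_d(1)$ field
operations and square roots.
\end{proof}

\subsection{The sphere determinant}

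For $x_0,\ldots,x_{d+1}\in\C^d$, let $S(x_0,\ldots,x_{d+1})$ be the determinant
of the matrix with rows $(1,x_i,Q(x_i))$.  It vanishes when the points lie on
an affine hyperplane or on a complex sphere $\{x:Q(x-b)=r\}$.

\begin{lemma}\label{lem:determinant}
Let $A$ be a nonempty subset of a finite set $P\subset\R^d$.  If
$x_0,\ldots,x_{d+1}$ are independent and uniform on $A$, then
$S(x_0,\ldots,x_{d+1})=0$ with probability at most $(d+1)m(P)/|A|$.
\end{lemma}

\begin{proof}
If $S=0$, then for some $1\le i\le d+1$ row $i$ lies in the span of the
earlier rows.  This span is a proper subspace of $\R^{d+2}$.  The points $x$
with $(1,x,Q(x))$ in such a subspace lie on a sphere or hyperplane.  Given the
earlier rows, the event therefore has probability at most $m(P)/|A|$.
\end{proof}

\subsection{Entropy}

We write $\Ent$ for Shannon entropy and $I$ for mutual information; see
\cite{CoverThomas}.  Besides the chain rule, we need one consequence of
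Pinsker's and Jensen's inequalities.  If $U,V$ take finitely many values and
$g$ is a complex function with $|g(V)|\le G$, then
\begin{equation}\label{eq:pinsker}
 \E\,\bigl|\E[g(V)\mid U]-\E g(V)\bigr|\le G\sqrt{2I(U;V)}.
\end{equation}

\section{The information carried by one conjugate}\label{sec:local}

We first determine when a distance reveals nothing about either endpoint.  No
moments are assumed, since a height bound controls only logarithms.

\begin{lemma}\label{lem:sphere}
Let $x,y$ be independent random points of $\C^d$ with laws $\mu,\mu'$, neither
supported on an affine hyperplane.  Suppose that $Q(x-y)$ is independent of
$x$, and is also independent of $y$.  Then $\mu$ is supported on a complex
sphere.
\end{lemma}

\begin{proof}
Let $\lambda$ be the law of $Q(x-y)$.  For $\mu$-almost every $u$, the
variable $Q(u-y)$ has law $\lambda$.  Its law is weakly continuous in $u$, so
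this holds for every $u\in\supp\mu$.

Suppose that $\supp\mu$ is unbounded.  Choose $u_j\in\supp\mu$ with
$\|u_j\|\to\infty$ and $u_j/\|u_j\|\to e\ne0$.  For an independent copy $y'$
of $y$, we have pointwise
\[
 \frac{Q(u_j-y)-Q(u_j-y')}{\|u_j\|}\longrightarrow-2\,e\cdot(y-y').
\]
Both terms in the numerator have the fixed law $\lambda$, so the left side
tends to zero in probability.  Hence $e\cdot y$ is almost surely constant,
contrary to the assumption on $\mu'$.  Thus $\supp\mu$ is bounded, and by
symmetry so is $\supp\mu'$.

We may now take expectations.  With $b=\E y$,
\[
 \E\,Q(u-y)=Q(u-b)+\E\,Q(y-b).
\]
For $u\in\supp\mu$ the left side is the mean of $\lambda$.  Therefore $Q(u-b)$
is constant on $\supp\mu$.
\end{proof}

\begin{definition}\label{def:class}
For $L>0$, let $\M(L)$ be the set of finitely supported probability measures
$\mu$ on $\C^d$ such that
\begin{equation}\label{eq:class}
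 \int\log^+\|x\|\,d\mu(x)\le L,\qquad
 \mu^{\otimes(d+2)}\bigl\{|S|\ge e^{-L}\bigr\}\ge\tfrac12.
\end{equation}
\end{definition}

For a partition $\Part$ of $\C^d$, let $\Part(x)$ denote the part containing
$x$.

\begin{proposition}\label{prop:local}
For every $d$ and $L$ there are a finite partition $\Part$ of $\C^d$ and a
number $\gamma>0$ such that any independent $x,y$ with laws in $\M(L)$ satisfy
\[
 I\bigl(\Part(x);Q(x-y)\bigr)+I\bigl(\Part(y);Q(x-y)\bigr)\ge\gamma.
\]
\end{proposition}

\begin{proof}
Let $\Part_j$ divide the ball $\|x\|\le j$ into finitely many sets of diameter
at most $1/j$, with the complement of the ball as one further part.  If the
assertion fails, there are independent $x_j,y_j$ with laws in $\M(L)$ for
which the displayed sum, formed with $\Part_j$, is less than $1/j$.

The first condition in \eqref{eq:class} makes these laws tight.  Pass to a
subsequence on which they converge weakly to $\mu$ and $\mu'$, and let $x,y$ be
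independent with these laws.  The set $\{|S|\ge e^{-L}\}$ is closed, so the
second condition holds for $\mu$ and $\mu'$.  In particular, neither is
supported on a hyperplane or a complex sphere.

Let $f$ be continuous with compact support on $\C^d$, and let $g$ be bounded
and continuous on $\C$.  The function $f$ is a uniform limit of functions
constant on the parts of $\Part_j$.  By \eqref{eq:pinsker},
\[
 \E\bigl[f(x_j)\,g(Q(x_j-y_j))\bigr]-\E f(x_j)\;\E\,g(Q(x_j-y_j))
 \longrightarrow0.
\]
Passing to the limit shows that $Q(x-y)$ is independent of $x$.  In the same
way it is independent of $y$.  Lemma~\ref{lem:sphere} now places $\mu$ on a
complex sphere, a contradiction.
\end{proof}

\section{Adding the information over many conjugates}\label{sec:global}

Fix $P$ as in Theorem~\ref{thm:power}, and abbreviate $D(P),m(P),\nu(P)$ to
$D,m,\nu$.  Counting the distances from one point gives
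\begin{equation}\label{eq:trivial}
 (D+1)\nu\ge n.
\end{equation}
If $P$ lies on a hyperplane, then $m=n$ and \eqref{eq:power} follows.
Otherwise, by Lemma~\ref{lem:frame}, we may assume that $P\subset K^d$ for a
real number field $K$, with coordinates of height $O_d(H+1)$.  There is then
an $H_1\ge1$, depending only on $d$ and $H$, such that
\begin{equation}\label{eq:H1}
 \E_\sigma\log^+\|\sigma p\|\le H_1,\qquad
 h\bigl(S(p_0,\ldots,p_{d+1})\bigr)\le H_1
\end{equation}
for all $p,p_0,\ldots,p_{d+1}\in P$.  Put $L=30H_1$.

\subsection{Conjugates of large subsets}

The following lemma holds for every large subset of $P$, however it was
selected.  This is where bounded height is used.

\begin{lemma}\label{lem:typical}
If $A\subseteq P$ and $|A|\ge4(d+1)m$, then the uniform measure on $\sigma A$
belongs to $\M(L)$ for at least five sixths of the embeddings $\sigma$.
\end{lemma}

\begin{proof}
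By \eqref{eq:H1} and Markov's inequality, the first condition in
\eqref{eq:class} fails with probability at most $H_1/L$.

By Lemma~\ref{lem:determinant}, at least three quarters of the tuples in
$A^{d+2}$ have $S\ne0$.  By \eqref{eq:liouville}, each of these has
$|\sigma S|<e^{-L}$ with probability at most $H_1/L$.  The probability that
this happens for more than $|A|^{d+2}/4$ of them is at most $4H_1/L$.  Outside
that event the second condition holds.  The total failure probability is at
most $5H_1/L=1/6$.
\end{proof}

\subsection{Successive embeddings}

Take $\Part$ and $\gamma$ from Proposition~\ref{prop:local}, and let $M\ge2$
bound the number of parts of $\Part$.  Let $p,q$ be independent and uniform on
$P$, and put $\delta=|p-q|^2$.  For embeddings $\sigma_1,\sigma_2,\ldots$,
define
\[
 X_i=\Part(\sigma_ip),\quad Y_i=\Part(\sigma_iq),\quad
 B_k=(X_1,\ldots,X_k),\quad B_k'=(Y_1,\ldots,Y_k).
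\]
All entropies are computed over $(p,q)$ with the embeddings fixed.  We then
average over independent uniform embeddings, and write $\E_\sigma$ for this
average.  Set
\[
 e_k=\E_\sigma\Ent(X_{k+1}\mid B_k),\qquad
 J_k=\E_\sigma\,I(X_{k+1};\delta\mid B_k,B_k').
\]
The embeddings are exchangeable and conditioning does not increase entropy.
Hence $\log M\ge e_0\ge e_1\ge\cdots\ge0$.

\begin{lemma}[Lower bound]\label{lem:lower}
If $M^k\le n/(48(d+1)m)$, then $J_k\ge\gamma/4$.
\end{lemma}

\begin{proof}
Fix $\sigma_1,\ldots,\sigma_k$.  The values of $B_k$ divide $P$ into at most
$M^k$ classes.  Given $B_k$ and $B_k'$, the points $p,q$ are independent and
uniform on their classes $A,A'$.  The probability that $|A|<4(d+1)m$ is at
most $4(d+1)mM^k/n\le1/12$.

Now choose $\sigma_{k+1}$.  By Lemma~\ref{lem:typical}, the uniform measure on
$\sigma_{k+1}A$ lies outside $\M(L)$ with total probability at most
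$1/12+1/6=1/4$.  The same holds for $A'$.  With probability at least $1/2$,
therefore, Proposition~\ref{prop:local} applies to $\sigma_{k+1}p$ and
$\sigma_{k+1}q$.  Since $Q(\sigma_{k+1}p-\sigma_{k+1}q)=\sigma_{k+1}\delta$ is
a function of $\delta$, we obtain
\[
 \E_\sigma\bigl[I(X_{k+1};\delta\mid B_k,B_k')
   +I(Y_{k+1};\delta\mid B_k,B_k')\bigr]\ge\gamma/2.
\]
The two terms are equal by symmetry.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
For $0\le k<\ell$,
\begin{equation}\label{eq:upper}
 (\ell-k)\bigl(J_k-(e_k-e_\ell)\bigr)\le\log\frac{(D+1)\nu}{n}+k\log M.
\end{equation}
\end{lemma}

\begin{proof}
Write $B=B_k$ and $B'=B_k'$.  The pair $(p,\delta)$ leaves at most $\nu$
choices for $q$, so
\[
 \Ent(\delta\mid p,B')\ge\Ent(q\mid p,B')-\log\nu
 \ge\log n-k\log M-\log\nu.
\]
Also $\Ent(\delta\mid B,B')\le\log(D+1)$.  Since $B$ is a function of $p$, the
right side of \eqref{eq:upper} is an upper bound for $I(p;\delta\mid B,B')$.

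Put $Z=(X_{k+1},\ldots,X_\ell)$.  It is a function of $p$, and $B'$ is
independent of $p$.  Subadditivity of entropy gives
\[
 I(p;\delta\mid B,B')\ge I(Z;\delta\mid B,B')
 \ge\Ent(Z\mid B)-\sum_{i=k+1}^{\ell}\Ent(X_i\mid\delta,B,B').
\]
Average over the embeddings.  By the chain rule, the first term on the right
becomes $e_k+\cdots+e_{\ell-1}\ge(\ell-k)e_\ell$.  By exchangeability, each
term of the sum becomes $e_k-J_k$.
\end{proof}

It remains to make both error terms in \eqref{eq:upper} small.  For this we
need $\ell$ much larger than $k$, with $e_\ell$ close to $e_k$.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Choose an integer $s\ge16\gamma^{-1}\log M$ and put $\Lambda=s+1$.  These
depend only on $d$ and $H$.  Set
\[
 k_0=\Bigl\lfloor\frac{\log\bigl(n/(48(d+1)m)\bigr)}{\Lambda^s\log M}\Bigr\rfloor.
\]
We claim that
\begin{equation}\label{eq:claim}
 \log\frac{(D+1)\nu}{n}\ge\frac{\gamma k_0}{8}.
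\end{equation}
For $k_0\le0$ this follows from \eqref{eq:trivial}.  Otherwise consider the
indices $k_0,\Lambda k_0,\ldots,\Lambda^sk_0$.  The sequence $(e_k)$ decreases
by at most $\log M$ in total, so two consecutive indices $k$ and
$\ell=\Lambda k$ in this list satisfy
\[
 e_k-e_\ell\le\frac{\log M}{s}\le\frac{\gamma}{16}.
\]
Lemma~\ref{lem:lower} applies to $k$.  We have $\ell-k=sk$ and
$k\log M\le sk\gamma/16$.  Hence Lemma~\ref{lem:upper} gives
\[
 \log\frac{(D+1)\nu}{n}
 \ge sk\Bigl(\frac\gamma4-\frac\gamma{16}-\frac\gamma{16}\Bigr)
 \ge\frac{\gamma k_0}{8}.
\]
Exponentiating \eqref{eq:claim} and using $D\ge(D+1)/2$ proves
\eqref{eq:power}.  In general position, $\nu,m\le d+1$.
\end{proof}

\section{Sets of algebraic integers}\label{sec:integers}

When all conjugates are bounded, the expectation in Lemma~\ref{lem:sphere} can
be taken directly.  This gives explicit constants, and it allows $q$ to depend
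on $p$.

\subsection{An information inequality}

\begin{proposition}\label{prop:integers}
There is an absolute constant $c>0$ with the following property.  Let
$P\subset\R^2$ be $R$-bounded, where $R\ge2$.  Let $(p,q)$ be any random pair
in $P\times P$ with $p$ uniform on a subset $P_0$, and put $\delta=|p-q|^2$.
Then
\[
 I(p;\delta)+I(p;q)\ge\frac{c}{R^8\log R}\,\log\frac{|P_0|}{12\,m(P)}.
\]
\end{proposition}

\begin{proof}
Write $m=m(P)$; we may assume $|P_0|\ge12m$.  Let $K$ be the field generated by
the coordinates.  For an embedding $\sigma$ and $x\in P_0$, define
$b(x)\in\C^2$ and $r(x),F(x)\in\C$ by
\[
 \bigl(b(x),r(x),F(x)\bigr)
 =\E\bigl[\,(\sigma q,\,Q(\sigma q),\,\sigma\delta)\mid p=x\,\bigr].
\]
Expanding $\sigma\delta=Q(\sigma p-\sigma q)$ gives
\begin{equation}\label{eq:F}
 F(x)=Q(\sigma x)-2\,\sigma x\cdot b(x)+r(x).
\end{equation}
The coordinates of $\sigma q$ have modulus at most $R$, while
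$|Q(\sigma q)|\le2R^2$ and $|\sigma\delta|\le8R^2$.  Divide the polydisc of
radius $8R^2$ in $\C^4$ into convex cells, on each of which every coordinate
varies by at most $\eta=1/(600R^3)$.  The number $M\ge2$ of cells can be taken
to satisfy $\log M=O(\log R)$.  Let $X_\sigma$ be the cell containing$(b(p),r(p),F(p))$.

\smallskip
\noindent\emph{One embedding.}
Fix $A\subseteq P_0$ with $|A|\ge6m$, and condition throughout this step on
$p\in A$.  Put $J(\sigma)=I(X_\sigma;\delta)+I(X_\sigma;q)$.  We show that
\begin{equation}\label{eq:onestep}
 \E_\sigma J(\sigma)\ge1600^{-2}R^{-8}.
\end{equation}
Let $\bar b,\bar r,\bar F$ be the averages of $b,r,F$ over $A$.  By convexity
of the cells, $F(p)$ is within $\eta$ of
$\E[F(p)\mid X_\sigma]=\E[\sigma\delta\mid X_\sigma]$, and similarly for $b$
and $r$.  Therefore \eqref{eq:pinsker} gives, for $j=1,2$,
\begin{gather*}
 \E|F(p)-\bar F|\le\eta+8R^2\sqrt{2J},\qquad
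 \E|r(p)-\bar r|\le\eta+2R^2\sqrt{2J},\\
 \E|b_j(p)-\bar b_j|\le\eta+R\sqrt{2J}.
\end{gather*}
Put $\Phi(x)=Q(\sigma x)-2\,\sigma x\cdot\bar b+\bar r-\bar F$.  By
\eqref{eq:F},
\[
 \Phi=(F-\bar F)+2\,\sigma x\cdot(b-\bar b)-(r-\bar r),
\]
and so
\begin{equation}\label{eq:Phi}
 \E|\Phi(p)|\le(2+4R)\eta+14R^2\sqrt{2J}\le\frac1{120R^2}+20R^2\sqrt J.
\end{equation}

Let $x_0,\ldots,x_3$ be independent and uniform on $A$.  Column operations
replace the last column of the determinant $\sigma S(x_0,\ldots,x_3)$ by
$(\Phi(x_i))_i$.  Its cofactors have modulus at most $6R^2$, so
$\E|\sigma S|\le24R^2\,\E|\Phi(p)|$.  By Lemma~\ref{lem:determinant}, $S$ is a
nonzero algebraic integer with probability at least $1/2$.  In that case its
norm has modulus at least one, and the arithmetic--geometric mean inequality
gives $\E_\sigma|\sigma S|\ge1$.  Thus
$\E_\sigma\E|\Phi(p)|\ge1/(48R^2)$.  Comparison with \eqref{eq:Phi} gives
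$\E_\sigma\sqrt J\ge1/(1600R^4)$, which implies \eqref{eq:onestep}.

\smallskip
\noindent\emph{Successive embeddings.}
Choose independent uniform embeddings $\sigma_i$ and write $X_i=X_{\sigma_i}$.
These are functions of $p$, so the chain rule gives
\[
 I(p;\delta)+I(p;q)\ge\sum_{i\ge1}
 \bigl[I(X_i;\delta\mid X_1,\ldots,X_{i-1})
      +I(X_i;q\mid X_1,\ldots,X_{i-1})\bigr].
\]
If $M^{i-1}\le|P_0|/(12m)$, the class of $p$ determined by
$X_1,\ldots,X_{i-1}$ has at least $6m$ points with probability at least $1/2$.
By \eqref{eq:onestep}, the $i$th term then has average at least
$\tfrac12\,1600^{-2}R^{-8}$.  There are at least $\log(|P_0|/(12m))/\log M$
such indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}\textup{(i)} and \textup{(ii)}]
Decrease $c$ so that $\kappa\le1$ and $c\le36^{-2}$.  Suppose that every
$p\in P_0$ determines at least $t$ distinct nonzero distances, where
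$|P_0|\ge12m(P)$.  For each such $p$, select $t$ points at distinct nonzero
distances from $p$, and let $q$ be uniform among them.  Then
$\Ent(\delta\mid p)=\Ent(q\mid p)=\log t$.  Consequently
$I(p;\delta)\le\log(D(P)/t)$ and $I(p;q)\le\log(n/t)$, and
Proposition~\ref{prop:integers} gives
\begin{equation}\label{eq:pinned}
 D(P)\ge\frac{t^2}{n}\Bigl(\frac{|P_0|}{12\,m(P)}\Bigr)^{\kappa}.
\end{equation}
This also holds when $|P_0|<12m(P)$, since $D(P)\ge t\ge t^2/n$.

In general position take $P_0=P$ and $t=\lceil(n-1)/3\rceil\ge n/6$.  Since
$m(P)\le3$, this proves (i).

For (ii) we use the weak pinned distance theorem \cite{OpenAIPinned}: for
every fixed $\varepsilon'>0$, all but $o(n)$ points of any $n$-point planar set
determine at least $n^{1-\varepsilon'}$ distinct nonzero distances.  With
$\varepsilon'=\varepsilon/3$ and $n$ large, we may take $|P_0|\ge n/2$ and
$t\ge n^{1-\varepsilon/3}$ in \eqref{eq:pinned}.
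\end{proof}

\subsection{Examples with few distances}

We need the following observation about projections.

\begin{lemma}\label{lem:projection}
Let $A\subset\R^r$ be finite with no three points collinear.  There is a
nonzero polynomial in the entries of a linear map $\pi:\R^r\to\R^2$ such that,
wherever it does not vanish, $\pi$ is injective on $A$ and $\pi A$ is in
general position.
\end{lemma}

\begin{proof}
Each coincidence, collinearity, or concyclicity forces a polynomial in the
entries of $\pi$ to vanish.  It suffices to check that none of these
polynomials is identically zero.  This is clear for pairs and triples.

Given four points, choose $\pi$ so that no three of their images are
collinear.  Suppose that the images remain concyclic after every invertible
linear map of the plane.  Then every positive definite quadratic form, and
hence every quadratic form, agrees on them with an affine function.
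Polynomials of degree at most two would then restrict to a space of dimension
three on the four images.  But for each image, some product of two affine
functions vanishes at the other three and not at that one.  The dimension is
therefore four, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}\textup{(iii)}]
There are a constant $\rho$ and totally real fields $K\subset\R$ of
arbitrarily large degree $g$ with discriminant at most $\rho^g$
\cite{Martinet1978}.  Let $\Omega(T)$ be the set of integers of $K$ all of
whose conjugates have modulus at most $T$.  Then
\begin{equation}\label{eq:box}
 (T/\sqrt\rho)^g\le|\Omega(T)|\le(2T+1)^g.
\end{equation}
Indeed, the integers form a lattice in $\R^g$ of covolume at most
$\rho^{g/2}$.  Some translate of $[0,T]^g$ therefore contains at least
$(T/\sqrt\rho)^g$ of them, and subtracting one of these gives the lower bound.
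For the upper bound, distinct integers differ by at least one in some
embedding.

Put $T=\sqrt R$ and $r=\lfloor\log T\rfloor$.  On $\Omega(T)^r$ the function
$x_1^2+\cdots+x_r^2$ takes values in $\Omega(rT^2)$.  Let $A$ be a largest
level set.  By \eqref{eq:box},
\[
 g^{-1}\log|A|\ge r\log T-O(\log T),\qquad
 g^{-1}\log|A-A|\le r\log T+O(\log T).
\]
For large $R$ it follows that $|A|\to\infty$ with $g$, and that
$|A-A|\le|A|^{1+O(1/\log R)}$.

The set $A$ lies on a sphere in $\R^r$, so no three of its points are
collinear.  The numbers $2\cos(2\pi/k)$ form an infinite set of algebraic
integers with all conjugates in $[-2,2]$.  We can therefore choose the map
$\pi$ in Lemma~\ref{lem:projection} with entries in this set.  The conjugates
of the coordinates of $\pi A$ have modulus at most $2rT\le R$, and
$D(\pi A)\le|A-A|$.
\end{proof}

\section{Crescent configurations}\label{sec:crescent}

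Theorem~\ref{thm:power} already excludes large crescent configurations of
bounded height, since they have $n-1$ distances.  To finish, we show that a
positive proportion of distances of bounded height produces a large subset of
bounded height.

We use the theorem of Pach and de Zeeuw \cite{PachDeZeeuw}: any $s$ points on a
real plane algebraic curve of degree $k$ that contains no line or circle
determine $\Omega_k(s^{4/3})$ distinct distances.

\begin{lemma}\label{lem:pins}
Let $q_1,q_2,q_3\in\R^2$ be noncollinear, and let $A\subset\R^2$ be a finite
set contained in no algebraic curve of degree at most four.  Suppose that
$|p-q_i|^2$ is algebraic of height at most $H$ for every $p\in A$ and every
$i$.  Then $A$ has height $O(H+1)$.
\end{lemma}

\begin{proof}
Write $t_i(p)=|p-q_i|^2$, and put
\[
 a=|q_2-q_3|^2,\qquad b=|q_1-q_3|^2,\qquad c=|q_1-q_2|^2.
\]
The Cayley--Menger relation says that the polynomial
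\begin{align*}
 \Psi={}&a(t_1-t_2)(t_1-t_3)+b(t_2-t_1)(t_2-t_3)+c(t_3-t_1)(t_3-t_2)\\
 &+a(a-b-c)t_1+b(b-a-c)t_2+c(c-a-b)t_3+abc
\end{align*}
vanishes at $(t_1(p),t_2(p),t_3(p))$ for every $p\in\R^2$.

Consider any real polynomial of degree at most two in $t_1,t_2,t_3$ that
vanishes at these triples for all $p\in A$.  As a function of $p$ it has
degree at most four, so it vanishes on the whole plane.  Since the $q_i$ are
noncollinear, $(t_1,t_2,t_3)$ is an invertible affine function of $(p,|p|^2)$.
Up to a scalar, only one polynomial of degree at most two vanishes on the
paraboloid $\{(p,|p|^2)\}$.  Our polynomial is therefore a multiple of $\Psi$.

Thus the ten coefficients of $\Psi$ span the kernel of a matrix of rank nine
whose entries have height at most $2H$.  By Cramer's rule their ratios have
height $O(H+1)$.  The coefficients of $t_1^2,t_2^2,t_3^2,1$ are $a,b,c,abc$, so
these ratios include $b/a$, $c/a$, and $bc$.  Since $b^2=bc\cdot(b/a)/(c/a)$,
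the numbers $a,b,c$ have height $O(H+1)$.  Lemma~\ref{lem:frame} now bounds the
heights of the coordinates of $A$, and hence of its squared distances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a planar crescent configuration with $n$ points, where $n$ is large
in terms of $H$ and $\varepsilon$.  Suppose that at least $\varepsilon n$ of
its squared distances are algebraic of height at most $H$.  Their
multiplicities are distinct, so the graph of pairs carrying them has at least
$\varepsilon^2n^2/2$ edges.  By convexity, some three points $q_1,q_2,q_3$ have
a set $A$ of common neighbors with
\[
 |A|\ge n\binom{\lfloor\varepsilon^2n\rfloor}{3}\Big/\binom n3
 \ge\frac{\varepsilon^6n}{2}.
\]
These three points are noncollinear by general position.

Suppose that $A$ lies on a curve of degree at most four.  Then some
irreducible factor of its equation vanishes at $|A|/4$ or more points of $A$.
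By general position, this factor does not define a line or a circle, and by
irreducibility its zero set contains neither.  The theorem of Pach and de Zeeuw
gives $D(P)=\Omega_\varepsilon(n^{4/3})$, contrary to $D(P)=n-1$.

Hence Lemma~\ref{lem:pins} applies, and $A$ has height $O(H+1)$.  Since $A$ is
in general position, Theorem~\ref{thm:power} gives
\[
 n-1\ge D(A)=\Omega_{H,\varepsilon}(n^{1+c})
\]
with $c=c(H)>0$.  This is impossible for large $n$.  The last assertion of the
theorem follows by taking $\varepsilon=1/2$, since a dilate of a crescent
configuration is again one.
\end{proof}

\end{document}
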